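\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\cp{{\mathcal P}}
\def\cf{{\mathcal F}}
\def\ls{\lesssim}
\def\con{{\mathrm{con}}}
\def\loc{{\mathrm{loc}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Sharp Boundedness of Calder\'on--Zygmund Operators on
John--Nirenberg--Campanato and Hardy-Type Spaces
with and without Congruent Cubes
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 42B30, 42B35.
\endgraf {\it Key words and phrases.} John--Nirenberg space, Hardy-type space,
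Calder\'on--Zygmund operator, non-degenerate kernel, Cantor set.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in[1,\infty]$, $q\in[1,\infty)$, $s\in\zz_+$, and $\alpha\in\rr$.
We find the exact set of indices for which all Calder\'on--Zygmund operators with
vanishing moments are bounded on the congruent John--Nirenberg--Campanato space
$JN^\con_{(p,q,s)_\alpha}(\rn)$ and, for $1<p<\infty$, on the associated Hardy-type space.
We then do the same without the congruence of the cubes. There, for $p<\infty$, the only
nontrivial spaces that remain are the Lebesgue spaces $L^q(\rn)$, $q>1$, modulo polynomials.
In particular, the boundedness problem on the John--Nirenberg space $JN_p(\rn)$ has a negative
answer: no non-degenerate Calder\'on--Zygmund operator is bounded on it.
Finally, if the kernel estimates carry a regular factor $w(|x-y|)$, then boundedness on $JN_p(\rn)$
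holds for all such operators with vanishing moments if and only if $\int_0^\infty w(t)^p\,dt/t<\infty$.
\end{abstract}

\section{Introduction}

In this article, cubes are closed and have sides parallel to the axes. A \emph{packing} is a finite
family of cubes with pairwise disjoint interiors. It is \emph{congruent} if its cubes have the same
side length. We write $\cp_s$ for the polynomials of degree at most $s\in\zz_+:=\{0,1,\ldots\}$ and put
$$E_q(f,Q):=\inf_{P\in\cp_s}\|f-P\|_{L^q(Q)}.$$

\begin{definition}\label{d-JN}
Let $p\in[1,\infty]$, $q\in[1,\infty)$, $s\in\zz_+$, and $\alpha\in\rr$. Put
$$\kappa:=\alpha+\frac1q-\frac1p,\qquad \Phi(f,Q):=|Q|^{-\kappa}E_q(f,Q).$$
The \emph{John--Nirenberg--Campanato space} $JN=JN_{(p,q,s)_\alpha}(\rn)$ consists of all
$f\in L^q_\loc(\rn)$ with
$$\|f\|_{JN}:=\sup_{\text{packings }\{Q_j\}}\big\|\{\Phi(f,Q_j)\}_j\big\|_{\ell^p}<\infty.$$
Using only congruent packings gives the larger space $JN^\con=JN^\con_{(p,q,s)_\alpha}(\rn)$.
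\end{definition}

Up to equivalent seminorms, these are the spaces of \cite{TYY} and \cite{J1}; see also \cite{BB}.
For $p=\infty$ both are the Campanato space. For $1<p<\infty$, the space
$JN_p(\rn):=JN_{(p,1,0)_0}(\rn)$ goes back to John and Nirenberg \cite{JN}.
Dafni, Hyt\"onen, Korte and Yue \cite{DHKY} proved that $JN_p$ is strictly larger than $L^p$
and found a predual of Hardy type. More examples are in \cite{Ta}.

Jia, Tao, Yang, Yuan and Zhang \cite{J2} recorded as open the boundedness of the maximal operator and of
Calder\'on--Zygmund operators on John--Nirenberg spaces and their preduals, and they treated the congruent spaces instead.
Let $T$ be a singular integral operator whose kernel has smoothness $s+\delta$.
They proved that its modified transpose $\widetilde T$ is bounded on $JN^\con$ if and only if
$T^*(x^\gamma)=0$ for $|\gamma|\le s$, provided that $q>1$ and $\alpha<\frac{s+\delta}n$
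\cite[Theorem 2.25]{J2}. They obtained the same criterion for $T$ on the Hardy-type space
$HK^\con_{(u,v,s)_\alpha}(\rn)$ when $u,v\in(1,\infty)$ and $\frac1v-\frac1u<\alpha<\frac{s+\delta}n$
\cite[Theorem 3.20]{J2}, and asked about smaller $\alpha$ \cite[Remark 3.21(ii)]{J2}.

Two recent results bear on these questions. Bai, Peng, Yang, Yuan and Zhang \cite{Bai} showed that, for
$1<p<\infty$ and $\alpha\ge0$, the space $JN^\con$ is independent of $q\in[1,p]$ exactly when $\alpha>0$.
Dafni, Gibara and Takala \cite{DGT} showed that the Hardy--Littlewood maximal operator does not preserve
$JN_p$. We know of no earlier answer for singular integrals on $JN_p$.

Call the indices \emph{admissible} if $\frac1p-\frac1q\le\alpha\le\frac{s+1}n$. Otherwise
both spaces reduce to $\cp_s$. For admissible indices we prove the following.
\begin{itemize}
\item[(I)] The criterion of \cite{J2} is valid on $JN^\con$ if and only if
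\begin{equation}\label{range}
\alpha<\frac{s+\delta}n\quad\text{and}\quad
\big[\,q>1,\ \text{ or }\ \alpha>0,\ \text{ or }\ (p,\alpha)=(\infty,0)\,\big];
\end{equation}
see Theorem \ref{t-con}. For $1<p<\infty$, the same condition is necessary and sufficient on
$HK^\con_{(p',q',s)_\alpha}(\rn)$; see Theorem \ref{t-HK}. This answers the question in \cite[Remark 3.21(ii)]{J2}.
\item[(II)] Without congruence, and for $p<\infty$, the criterion is valid if and only if
$1<q\le p$ and $\alpha=\frac1p-\frac1q$, in which case $JN$ is $L^q(\rn)$ modulo polynomials;
see Theorem \ref{t-non}.
\item[(III)] Apart from the Lebesgue indices and the Sobolev index $\alpha=\frac{s+1}n$, no non-degenerate
Calder\'on--Zygmund operator is bounded on $JN$ when $p<\infty$. Moreover, the only bounded convolution operators that commute
with dilations are the multiples of the identity; see Theorem \ref{t-rigid}.
This covers $JN_p(\rn)$ and, for instance, the Hilbert and Riesz transforms.
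\item[(IV)] Let the kernel estimates be improved by a regular factor $w(|x-y|)$. The sharp condition
for boundedness on $JN_p(\rn)$ is then $\int_0^\infty w(t)^p\,dt/t<\infty$; see Theorem \ref{t-w}.
\end{itemize}
We do not characterize the individual degenerate operators that are bounded on $JN$, and we prove
(IV) only for $JN_p(\rn)$.

The positive half of (I) rests on the molecular method of Taibleson and Weiss \cite{TW},
which we apply to a whole packing at once. For $q>1$, its conclusion on $JN^\con$ is that of \cite{J2}.
For $q=1$, $1<p<\infty$, and $\alpha>0$, that conclusion also follows by combining \cite{J2} with \cite{Bai}.
The bound $n\alpha<s+\delta$ is familiar from Lemari\'e's theorem on Besov spaces \cite{Le}.
The main step in (II) and (III) is to build a function on $N$ generations of a Cantor set whose local oscillations
are, up to small errors, dominated by one probability measure. Its norm is thus bounded independently of $N$.
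A non-local operator moves oscillation into the gaps of the set. The gaps are disjoint, and so all $N$
generations are counted. The use of Cantor-type configurations in $JN_p$ originates in \cite{DHKY},
and functions that are constant on the gaps also appear in \cite{DGT}.

Section \ref{s2} treats $JN^\con$, Section \ref{s3} the congruent Hardy-type spaces, and
Section \ref{s4} the spaces defined by arbitrary packings.

We end with some notation. The side length of a cube $Q$ is $\ell(Q)$, its center is $x_Q$, and $\lambda Q$
is its concentric dilate. We write $p'$ for the conjugate index of $p$. The letter $C$ and the symbols $\ls$, $\sim$ refer to constants that
may depend on $n$, the indices, and the operator. The space $L^v_s(Q)$ consists of the $L^v$ functions that vanish off
$Q$ and are orthogonal to $\cp_s$. The polynomial $P_Qf\in\cp_s$ is defined by requiring
$(f-P_Qf)\mathbf 1_Q$ to be orthogonal to $\cp_s$. We use freely that
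$\|P_Qf\|_{L^\infty(Q)}\ls\fint_Q|f|$, and hence $\|f-P_Qf\|_{L^q(Q)}\sim E_q(f,Q)$.

\section{Calder\'on--Zygmund Operators on $JN^\con_{(p,q,s)_\alpha}(\rn)$}\label{s2}

We first collect some facts on the spaces. We then prove the positive estimates and give two counterexamples.

\subsection{Polymers and Admissible Indices}

Let $v\in(1,\infty]$. A \emph{$v$-polymer} is a sum $g=\sum_jb_j$, where $b_j\in L^v_s(Q_j)$ and
$\{Q_j\}$ is a packing. It is \emph{congruent} if the packing is. Its \emph{size} is
$$[g]_v:=\Big\|\big\{|Q_j|^{\alpha+\frac1{p'}-\frac1v}\|b_j\|_v\big\}_j\Big\|_{\ell^{p'}}.$$
For $v=q'$, the exponent of $|Q_j|$ is $\kappa$. By the Hahn--Banach theorem, $E_q(f,Q)$ is the norm of
$b\mapsto\int fb$ on $L^{q'}_s(Q)$, and $L^\infty_s(Q)$ is dense in this space. Hence, for $f\in L^1_\loc(\rn)$,
\begin{equation}\label{norming}
\|f\|_{JN}=\sup\Big\{\Big|\int fg\Big|:\ g\text{ is a bounded polymer with }[g]_{q'}\le1\Big\},
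\end{equation}
and a finite supremum forces $f\in L^q_\loc(\rn)$. The same holds for $JN^\con$ with congruent polymers.

The next lemma is elementary. We write $C^{s,\tau}$ for the functions whose derivatives of order $s$
are H\"older continuous with exponent $\tau\in(0,1]$.

\begin{lemma}\label{l-adm}
{\rm(i)} If the indices are not admissible, then $JN^\con=\cp_s$.

{\rm(ii)} If $\kappa\ge0$ and $n\alpha\le s+\tau$, then every compactly supported $f\in C^{s,\tau}$ belongs to $JN$.
\end{lemma}

\begin{proof}
Let $f\in JN^\con$. If $\kappa<0$, then $E_q(f,Q)\le E_q(f,\lambda Q)\le|\lambda Q|^\kappa\|f\|_{JN^\con}\to0$
as $\lambda\to\infty$, so $f\in\cp_s$. Next let $\theta_t$ be a standard mollifier supported in $[-t/2,t/2]^n$ and let $|\gamma|=s+1$.
Then $|\partial^\gamma(\theta_t*f)(x)|\ls t^{n\alpha-s-1-n/p}\,\Phi(f,x+[-t/2,t/2]^n)$.
Integrating over the translates of the lattice $t\zz^n$, we get
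\begin{equation}\label{moll}
\|\partial^\gamma(\theta_t*f)\|_p\ls t^{n\alpha-s-1}\|f\|_{JN^\con}.
\end{equation}
If $n\alpha>s+1$, letting $t\to0$ gives $f\in\cp_s$.

For (ii), only the cubes $J$ that meet the support of $f$ matter. Those with $\ell(J)\le1$ lie in a fixed bounded set and satisfy
$\Phi(f,J)\ls|J|^{1/p}$ by Taylor's formula. A packing contains boundedly many of the others, and they satisfy $\Phi(f,J)\le\|f\|_q$.
\end{proof}

The following lemma is a dual form of the telescoping argument in \cite{Bai}.

\begin{lemma}\label{l-self}
Let $v\in(1,\infty)$ and $\alpha>1/v$. Every congruent $v$-polymer $g$ is the sum in $L^v$ of congruent
$\infty$-polymers $g_m$ with $\sum_m[g_m]_\infty\ls[g]_v$. Moreover,
$JN^\con_{(p,1,s)_\alpha}(\rn)=JN^\con_{(p,v',s)_\alpha}(\rn)$ with equivalent seminorms.
\end{lemma}

\begin{proof}
Write $g=\sum b_j$ with $\ell(Q_j)=\ell$. Let $G_m:=\sum_R\mathbf 1_RP_Rg$, where $R$ runs over the
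dyadic subcubes of the $Q_j$ with side $2^{-m}\ell$. Then $G_0=0$ and $G_m\to g$ in $L^v$.
The restriction of $g_m:=G_{m+1}-G_m$ to such a cube $R\subset Q_j$ lies in $L^\infty_s(R)$ and is bounded by
$C|R|^{-1/v}\|b_j\|_v$. Since $Q_j$ contains $2^{mn}$ cubes $R$,
$$[g_m]_\infty\ls2^{mn/p'}(2^{-m}\ell)^{n(\alpha+\frac1{p'}-\frac1v)}\big\|\{\|b_j\|_v\}\big\|_{\ell^{p'}}
=2^{-mn(\alpha-\frac1v)}[g]_v,$$
which is summable in $m$. If $g$ is bounded, the $G_m$ are uniformly bounded, so
$\int fg=\sum_m\int fg_m$ for $f\in L^1_\loc(\rn)$. By \eqref{norming}, the seminorm with $q=v'$ is
then controlled by the one with $q=1$. The converse is H\"older's inequality.
\end{proof}

\subsection{Boundedness}

\begin{definition}\label{d-CZ}
Let $\delta\in(0,1]$. An \emph{$(s,\delta)$-operator} is a bounded operator $T$ on $L^2(\rn)$ such that
$Tf(x)=\int K(x,y)f(y)\,dy$ off the support of any compactly supported $f\in L^2(\rn)$. The kernel is required to satisfy, for $|\gamma|\le s$ and
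$2|y-z|\le|x-y|$,
\begin{equation}\label{kernel}
|\partial_y^\gamma K(x,y)|\le\frac C{|x-y|^{n+|\gamma|}},\qquad
|\partial_y^\gamma K(x,y)-\partial_y^\gamma K(x,z)|\le\frac{C|y-z|^\delta}{|x-y|^{n+|\gamma|+\delta}},
\end{equation}
and the same estimates are required of $K(y,x)$. We denote the transpose of $T$ by $T^t$.
\end{definition}

In \cite{J2}, $T$ is also assumed to be a principal value. Our positive results do not need this, and
the operators we construct or use as counterexamples have this property.

Such a $T$ is bounded on $L^v(\rn)$ for $1<v<\infty$; see \cite[Theorem 5.10]{Duo}. For $b\in L^v_s(Q)$, Taylor's formula gives
\begin{equation}\label{tail}
|Tb(x)|\ls\ell(Q)^{s+\delta}|x-x_Q|^{-n-s-\delta}\|b\|_1,\qquad x\notin2\sqrt nQ.
\end{equation}
We say that $T$ has \emph{vanishing moments} if $\int x^\gamma Tb=0$ for all $|\gamma|\le s$, all $Q$, and all
$b\in L^\infty_s(Q)$. By density, this extends to $b\in L^v_s(Q)$. It is the condition $T^*(x^\gamma)=0$ of \cite{J2}.
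A convolution $(s,\delta)$-operator always has vanishing moments, because $\widehat{Tb}$ is of class $C^s$ and is $O(|\xi|^{s+1})$.

Let $\alpha<\frac{s+\delta}n$ and $f\in JN^\con$. Put $Q_k:=[-2^k,2^k]^n$. For $i\le k$, the polynomial
$P_{Q_i}f-P_{Q_{i-1}}f$ is $O(2^{(k-i)s+in\alpha})$ on $Q_k$. Hence
$\fint_{Q_k}|f|=O(k2^{k\max\{s,n\alpha\}})$, and so
\begin{equation}\label{growth}
\int_\rn|f(x)|(1+|x|)^{-n-s-\delta}\,dx<\infty.
\end{equation}
If also $f\in L^{v'}_\loc(\rn)$ for some $v\in(1,\infty)$, then $b\mapsto\int fTb$ is bounded on every $L^v_s(Q)$.
Thus there is a function $\widetilde Tf\in L^{v'}_\loc(\rn)$, unique modulo $\cp_s$, with
\begin{equation}\label{tilde}
\int b\,\widetilde Tf=\int f\,Tb\qquad\text{for all $Q$ and all }b\in L^\infty_s(Q).
\end{equation}
The modified operator of \cite{J2} satisfies the same identity \cite[Lemma 3.19]{J2}.
For general indices and $X\in\{JN,JN^\con\}$, we say that $\widetilde T$ is \emph{bounded on $X$} if, for every $f\in X$, the integrals
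on the right of \eqref{tilde} exist and \eqref{tilde} has a solution with $\|\widetilde Tf\|_X\le C\|f\|_X$. This implies
\begin{equation}\label{apriori}
\|T^tf\|_X\le C\|f\|_X\qquad\text{for all bounded, compactly supported }f\in X.
\end{equation}
All our negative results disprove \eqref{apriori}, so they do not depend on how $T^t$ is extended.

\begin{proposition}\label{p-mol}
Let $v\in(1,\infty)$, $\alpha<\frac{s+\delta}n$, and let $T$ be an $(s,\delta)$-operator with vanishing moments.
For every congruent $v$-polymer $g$, there are congruent $v$-polymers $g_i$ with $\sum_i[g_i]_v\ls[g]_v$ and
$$\int fTg=\sum_i\int fg_i\qquad\text{for all }f\in JN^\con_{(p,v',s)_\alpha}(\rn).$$
\end{proposition}

\begin{proof}
First let $b\in L^v_s(Q)$, $u:=Tb$, and $Q^k:=2^{k+1}\sqrt nQ$ for $k\ge0$. Let $\{e_i\}$ be a real orthonormal basis of $\cp_s$ for the
normalized Lebesgue measure on $Q^k$. Then $|e_i(x)|\ls(1+|x-x_Q|/\ell(Q^k))^s$. The vanishing moments and \eqref{tail} give
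$$\Big|\int_{Q^k}ue_i\Big|=\Big|\int_{\rn\setminus Q^k}ue_i\Big|\ls2^{-k(s+\delta)}\|b\|_1.$$
Thus $|P_{Q^k}u|\ls2^{-k(s+\delta)}|Q^k|^{-1}\|b\|_1$ on $Q^k$. For $k\geq1$, $u$ obeys the same bound on $Q^k\setminus Q^{k-1}$.
Put $u_k:=(u-P_{Q^k}u)\mathbf 1_{Q^k}$, $u_{-1}:=0$, and $b^k:=u_k-u_{k-1}$. Using the $L^v$-boundedness of $T$ when $k=0$, we obtain
$$b^k\in L^v_s(Q^k),\qquad\|b^k\|_v\ls2^{-k(s+\delta+n/v')}\|b\|_v.$$
Also $u-u_k\to0$ pointwise and $|u-u_k|\le C_b(1+|x|)^{-n-s-\delta}$. By \eqref{growth}, $\int fTb=\sum_k\int fb^k$.

Now let $g=\sum b_j$ with $\ell(Q_j)=\ell$, and fix $k$. Tile $\rn$ by cubes $R$ of side $2^{k+1}\sqrt n\ell$, and assign each $j$
to one cube $R$ containing $x_{Q_j}$. The set $I_R$ of indices assigned to $R$ has at most $C2^{kn}$ elements, and
$B_R:=\sum_{j\in I_R}b_j^k$ belongs to $L^v_s(2R)$. By H\"older's inequality,
$$\|B_R\|_v\ls2^{-k(s+\delta+n/v')}2^{kn/p}\big\|\{\|b_j\|_v\}_{j\in I_R}\big\|_{\ell^{p'}}.$$
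The cubes $2R$ with $I_R\neq\emptyset$ split into $2^n$ congruent packings. Hence $\sum_jb_j^k$ is a sum of $2^n$ congruent polymers,
each of size at most $C2^{-k(s+\delta-n\alpha)}[g]_v$. Summing over $k$ proves the proposition.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{p-end}
Let the indices be admissible and $\alpha\ge\frac{s+\delta}n$. There are an $(s,\delta)$-operator $T$ with vanishing moments
and a bounded, compactly supported $f\in JN$ such that $T^tf\notin JN^\con$.
\end{proposition}

\begin{proof}
The class of operators shrinks as $\delta$ increases, so we may assume that $\sigma:=s+\delta=n\alpha$.
Let $\theta\in C_c^\infty(B(0,1))$ be even and nonnegative with integral $1$. Put $\eta:=\partial_1^{s+1}\theta$ and
$\eta_j:=2^{jn}\eta(2^j\cdot)$. Let
$$F(x):=x_1^{s+1}\ \text{ if }\delta=1,\qquad F(x):=\sum_{k\ge1}2^{-k\sigma}e^{i2^kx_1}\ \text{ if }\delta<1.$$
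Let $f$ be the product of $F$ and a smooth cutoff equal to $1$ on $[-1,2\pi+1]^n$. Then $f\in C^{s,\delta}$, so $f\in JN$ by Lemma \ref{l-adm}.
Since $\eta$ and its derivatives are orthogonal to $\cp_s$, the functions $a_j:=2^{j\sigma}\eta_j*f$, $j\ge1$, satisfy
$|\partial^\gamma a_j|\le C_\gamma2^{j|\gamma|}$. On $\Omega:=[0,2\pi]^n$ we have
\begin{equation}\label{aj}
\int_\Omega|a_j|^2\ge c>0.
\end{equation}
Indeed, if $\delta=1$, then $a_j=(s+1)!$ on $\Omega$. If $\delta<1$, then the coefficient of $e^{i2^jx_1}$ in $a_j$ has modulus
$\int\theta(y)\cos y_1\,dy>0$.

For integers $N\ge1$ and $\lambda\ge2^N$, let $S_{N,\lambda}$ be the operator with kernel $\sum_{j=1}^Nk_j$, where
$$k_j(x,y):=(2^j/\lambda)^\sigma e^{i\lambda x_1}\overline{a_j(x)}\,\eta_j(x-y).$$
The kernel $k_j$ is supported in $\{|x-y|\le2^{-j}\}$. For $|\gamma|\le s+1$, we have $|\partial_y^\gamma k_j|\ls2^{j(n+|\gamma|)}$ and
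$|\partial^\gamma_xk_j|\ls2^{jn}(2^j/\lambda)^\sigma\lambda^{|\gamma|}$. For $|\gamma|\le s$, it follows that
$|\partial^\gamma_xk_j|\ls2^{j(n+|\gamma|)}$ and
$$|\partial_x^\gamma k_j(x,y)-\partial_x^\gamma k_j(z,y)|\ls2^{jn}(2^j/\lambda)^\sigma\lambda^{|\gamma|+\delta}|x-z|^\delta
\le2^{j(n+|\gamma|+\delta)}|x-z|^\delta.$$
Summing over $2^{-j}\gtrsim|x-y|$ gives \eqref{kernel} in both variables, uniformly in $N$ and $\lambda$.
Moreover, $\sum_j|k_j(x,y)|$ is dominated by a convolution kernel with $L^1$ norm at most $C\sum_j(2^j/\lambda)^\sigma\ls1$. Finally,
$S_{N,\lambda}$ annihilates $\cp_s$.

We have $S_{N,\lambda}f=\lambda^{-\sigma}e^{i\lambda x_1}G_N$, where $G_N:=\sum_{j\le N}|a_j|^2$ is smooth and independent of $\lambda$.
Divide $\Omega$ into cubes $J$ of side $2\pi/\lambda$. By scaling, $E_q(e^{i\lambda x_1},J)=c_0|J|^{1/q}$ with $c_0>0$. Therefore
$$\Phi(S_{N,\lambda}f,J)\ge c|J|^{1/p}\big(G_N(x_J)-C\lambda^{-1}\|\nabla G_N\|_\infty\big).$$
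By \eqref{aj}, we can choose $\lambda_N$ with $\|S_{N,\lambda_N}f\|_{JN^\con}\gtrsim N$.
For $\xi\in\ell^1$, put $S_\xi:=\sum_N\xi_NS_{N,\lambda_N}$. Its transpose is an $(s,\delta)$-operator with vanishing moments, given by an
absolutely convergent integral. The functionals $\xi\mapsto\int gS_\xi f$, where $g$ is a bounded congruent polymer with $[g]_{q'}\le1$,
are continuous on $\ell^1$ but not uniformly bounded. By the Banach--Steinhaus theorem and \eqref{norming},
$S_\xi f\notin JN^\con$ for some $\xi$. Take $T:=S_\xi^t$.
\end{proof}

\begin{proposition}\label{p-one}
Let $q=1$, $\frac1p-1\le\alpha\le0$, and $(p,\alpha)\ne(\infty,0)$. Then the Riesz transform $R_1$ does not satisfy
\eqref{apriori} with $X=JN^\con$.
\end{proposition}

\begin{proof}
Fix $A>0$. Conjugation is unbounded on $L^1(\mathbb T)$. So there is a trigonometric polynomial $g$ of mean zero with
$\fint_{\mathbb T}|g|\le1$ whose conjugate function satisfies $\fint_{\mathbb T}|\widetilde g|\ge A$.
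Let $Q_0:=[0,1]^n$, let $\chi$ be smooth with $\mathbf 1_{Q_0}\le\chi\le\mathbf 1_{2Q_0}$, and put
$u_\lambda:=\chi\,g(\lambda x_1)$ for $\lambda\ge1$. As $\lambda\to\infty$, Plancherel's theorem gives
\begin{equation}\label{osc}
\|R_1u_\lambda-\chi\,\widetilde g(\lambda x_1)\|_2\to0.
\end{equation}
The Riemann--Lebesgue lemma gives $P_{Q_0}(\widetilde g(\lambda x_1))\to0$. Hence $\liminf E_1(R_1u_\lambda,Q_0)\ge cA$.
Below, $c$ and $C$ are independent of $g$. We have $\|u_\lambda\|_1\le C$ and, for a cube $J$ of side $r$,
\begin{equation}\label{two}
|J|^{-1}E_1(u_\lambda,J)\le\begin{cases}C,&\lambda r\ge1,\\ C_g\lambda r,&\lambda r<1.\end{cases}
\end{equation}

Suppose that $\alpha<0$. By \eqref{two}, a congruent packing of side $r\le1$ contributes at most $C+C_g\lambda^{n\alpha}$ to
$\|u_\lambda\|_{JN^\con}$. One of side $r>1$ contributes at most $\|u_\lambda\|_1$, since $\kappa\ge0$. Thus
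$\limsup\|u_\lambda\|_{JN^\con}\le C$, while $\liminf\|R_1u_\lambda\|_{JN^\con}\ge cA$.

Suppose that $\alpha=0$ and $p<\infty$. Put $f:=\sum_{i=1}^Nu_{\lambda^i}(\cdot-4ie_1)$, and consider a congruent packing of side $r$.
If $r\le1$, each cube meets the support of at most one summand, and at most one $i$ satisfies $\lambda^{-1}<\lambda^ir<1$. So \eqref{two} gives
$$\sum_J\Phi(f,J)^p\le CN+CC_g^p(1+N\lambda^{-p}).$$
If $r>1$, then $\fint_J|f|\le C$, and the sum is at most $C\|f\|_1\le CN$. On the other hand, \eqref{osc} and the
packing $\{Q_0+4ie_1\}_i$ give $\liminf_\lambda\|R_1f\|_{JN^\con}^p\ge cNA^p$. Take $N\ge C_g^p$.
Since $A$ is arbitrary, \eqref{apriori} fails in both cases.
\end{proof}

\begin{theorem}\label{t-con}
Let $p\in[1,\infty]$, $q\in[1,\infty)$, $s\in\zz_+$, and $\alpha$ be admissible, and let $\delta\in(0,1]$.
\begin{itemize}
\item[\rm(i)] If \eqref{range} holds and $T$ is an $(s,\delta)$-operator, then $\widetilde T$ is bounded on
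$JN^\con_{(p,q,s)_\alpha}(\rn)$ if and only if $T$ has vanishing moments.
\item[\rm(ii)] If \eqref{range} fails, then there is an $(s,\delta)$-operator with vanishing moments for which
\eqref{apriori} fails on $JN^\con_{(p,q,s)_\alpha}(\rn)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) is Propositions \ref{p-end} and \ref{p-one}. If $\widetilde T$ is bounded, then $\widetilde T(x^\gamma)$ has seminorm zero for
$|\gamma|\le s$, and \eqref{tilde} gives the vanishing moments. Conversely, suppose that $T$ has vanishing moments. If $q>1$,
Proposition \ref{p-mol} with $v=q'$ yields
$$\Big|\int g\,\widetilde Tf\Big|\le\sum_i\Big|\int fg_i\Big|\ls[g]_{q'}\|f\|_{JN^\con}$$
for bounded congruent polymers $g$, and \eqref{norming} applies. The case $q=1$, $\alpha>0$ reduces to this one by Lemma \ref{l-self}.
For $(p,\alpha)=(\infty,0)$, the space does not depend on $q$ by the John--Nirenberg inequality; see \cite{JN} and, for $s\ge1$, \cite{TW}.
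\end{proof}

\section{Calder\'on--Zygmund Operators on Hardy-Type Spaces}\label{s3}

In this section $p\in(1,\infty)$. A $q'$-polymer $g$ defines a functional on $JN$ of norm at most $[g]_{q'}$,
and a congruent one does so on $JN^\con$.

\begin{definition}
The space $HK=HK_{(p',q',s)_\alpha}(\rn)$ consists of the functionals $\sum_ig_i\in(JN)^*$, where the $g_i$ are $q'$-polymers with
$\sum_i[g_i]_{q'}<\infty$. The norm is the infimum of these sums. Using congruent polymers and $(JN^\con)^*$ gives
$HK^\con=HK^\con_{(p',q',s)_\alpha}(\rn)$.
\end{definition}

In \cite{J2}, polymers may be infinite. As $p'<\infty$, an infinite polymer splits into finite ones whose total size is arbitrarily
close to its own, so the space and the norm are the same. By Lemma \ref{l-adm}, $HK^\con=\{0\}$ for non-admissible indices.

We say that $T$ is \emph{bounded on $HK$} if there is a bounded operator $U$ on $HK$ with $\langle Ug,f\rangle=\int fTg$ for
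all $q'$-polymers $g$ and all $f\in JN$. We use the analogous definition for $HK^\con$. Such a $U$ is unique, since polymers span a dense subspace.
If it exists, then, for bounded and compactly supported $f$,
\begin{equation}\label{transfer}
\Big|\int g\,T^tf\Big|=|\langle Ug,f\rangle|\le\|U\|\,[g]_{q'}\|f\|_X,
\end{equation}
where $X$ is $JN$ or $JN^\con$, respectively. By \eqref{norming}, this implies \eqref{apriori}.

\begin{theorem}\label{t-HK}
Let $p\in(1,\infty)$, $q\in[1,\infty)$, $s\in\zz_+$, and $\alpha$ be admissible, and let $\delta\in(0,1]$.
If $\alpha<\frac{s+\delta}n$ and either $q'<\infty$ or $\alpha>0$, then an $(s,\delta)$-operator is bounded on
$HK^\con_{(p',q',s)_\alpha}(\rn)$ if and only if it has vanishing moments. For all other admissible indices,
some $(s,\delta)$-operator with vanishing moments is unbounded on this space.
\end{theorem}

\begin{proof}
The last claim follows from Theorem \ref{t-con}(ii) and \eqref{transfer}. Elements of $HK^\con$ annihilate $\cp_s$,
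so boundedness implies vanishing moments. Conversely, let $T$ have vanishing moments and let $q'<\infty$.
By Theorem \ref{t-con}, the adjoint $U$ of $\widetilde T$ is bounded on $(JN^\con)^*$. By Proposition \ref{p-mol},
$\|Ug\|_{HK^\con}\ls[g]_{q'}$ for each congruent polymer $g$. A series $\sum g_i$ with $\sum[g_i]_{q'}<\infty$
converges in the norm of $(JN^\con)^*$, so $U$ may be applied term by term. Thus $U$ is bounded on $HK^\con$.

If $q'=\infty$ and $\alpha>0$, choose $v\in(1,\infty)$ with $1/v<\alpha$. By Lemma \ref{l-self} and the inequality
$[g]_v\le[g]_\infty$, we have $HK^\con_{(p',\infty,s)_\alpha}(\rn)=HK^\con_{(p',v,s)_\alpha}(\rn)$ with equivalent norms.
The previous case then applies.
\end{proof}

\begin{remark}
Thus the question in \cite[Remark 3.21(ii)]{J2} has a positive answer. Its only nontrivial case is the endpoint
$\alpha=\frac1{q'}-\frac1{p'}$, since the space is zero below it.
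\end{remark}

\section{Calder\'on--Zygmund Operators on Spaces without Congruence}\label{s4}

From now on $p<\infty$. We shall twice use the following consequence of Jensen's inequality. If the $\epsilon_i$ are independent
random signs and $z_i\in\mathbb C$, then
\begin{equation}\label{signs}
\mathbb E\Big|\sum_i\epsilon_iz_i\Big|^p\ge|z_j|^p\qquad\text{for every }j.
\end{equation}

\subsection{Rigidity on $JN_{(p,q,s)_\alpha}(\rn)$}

The standing hypothesis on the indices in the next two results is
\begin{equation}\label{hyp}
p<\infty,\qquad n\alpha<s+1,\qquad\kappa\ge0,\qquad\max\{\kappa,\alpha\}>0.
\end{equation}
It holds for $JN_p(\rn)$, where $\alpha=0$ and $\kappa=1/p'$. Let $S:C_c^\infty(\rn)\to L^1_\loc(\rn)$ be linear, and suppose that
\begin{equation}\label{S}
\|Sf\|_{JN}\le A\|f\|_{JN}\qquad\text{for all }f\in C_c^\infty(\rn).
\end{equation}
For $L\ge2$ and a cube $Q$, define
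$$\beta_L(Q):=\sup\frac1{|Q|}\Big|\int\psi\,S\phi\Big|.$$
The supremum is over all $\phi\in C_c^\infty(\frac12Q)$ with $|\partial^\gamma\phi|\le\ell(Q)^{-|\gamma|}$ for $|\gamma|\le s+1$,
all cubes $H\subset LQ\setminus Q$, and all $\psi\in L^\infty_s(H)$ with $|\psi|\le1$.

\begin{proposition}\label{p-cantor}
Assume \eqref{hyp} and \eqref{S}. For every $L$, the quantity $\inf_{\ell(Q)=t}\beta_L(Q)$ tends to $0$ as $t\to0$ and as $t\to\infty$.
\end{proposition}

\begin{proof}
Suppose that this infimum exceeds $\varepsilon>0$ on a set of $t$ that accumulates at $0$ or at $\infty$. Fix $N\ge2$.
All constants below are independent of $N$.

\emph{Step 1: the construction.} By \eqref{hyp}, there is $a\in(0,1)$ with $(1-a)\kappa+a\alpha>0$.
Choose $t_1>\cdots>t_N$ in the above set, with ratios $\rho_k:=t_{k+1}/t_k$ as small as we please. For $k<N$, put
$$M_k:=\lceil\rho_k^{-a}\rceil,\qquad
\theta_k:=\rho_k^{n\kappa}M_k^{\frac nq-\frac np}\sim\rho_k^{n[(1-a)\kappa+a\alpha]}.$$
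Put also $M_N:=M_{N-1}$ and $c_k:=t_k/M_k$. For small enough ratios, we have
\begin{equation}\label{choice}
M_k\ge16,\qquad M_k^{-(s+1-n\alpha)}\le\frac1N,\qquad\theta_k\le\frac1N,\qquad Lt_{k+1}\le c_k.
\end{equation}
Let $\cf_1$ consist of one cube of side $t_1$. Divide each $Q\in\cf_k$ into $M_k^n$ \emph{cells} of side $c_k$. If $k<N$, let
$\cf_{k+1}$ consist of the cubes of side $t_{k+1}$ concentric with these cells. Put $d_k:=\#\cf_k$, so that $d_{k+1}=M_k^nd_k$.
Let $\mu$ be the normalized Lebesgue measure on the union of $\cf_N$. Each cell of a cube of $\cf_k$ has mass $d_k^{-1}M_k^{-n}$.

For each $Q\in\cf_k$, choose $\phi_Q$, $H_Q$, and $\psi_Q$ as in the definition of $\beta_L(Q)$, with
$|\int\psi_QS\phi_Q|\ge\varepsilon t_k^n$. The cube $H_Q$ misses $Q$ and, for $k\geq 2$, lies in the cell that contains $Q$.
So all the cubes $H_Q$, from all generations, form a packing. For signs $\epsilon_Q$, define
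$$f:=\sum_{k=1}^Nf_k,\qquad f_k:=h_k\sum_{Q\in\cf_k}\epsilon_Q\phi_Q,\qquad h_k:=d_k^{-1/p}t_k^{n(\kappa-1/q)}.$$

\emph{Step 2: the lower bound.} For $Q\in\cf_k$, we have $\Phi(Sf,H_Q)\ge|LQ|^{-\kappa-1/q'}|\int\psi_QSf|$.
With random signs, \eqref{signs} gives $\mathbb E\,\Phi(Sf,H_Q)^p\ge c_L\varepsilon^p/d_k$. Therefore
\begin{equation}\label{lower}
\mathbb E\|Sf\|_{JN}^p\ge c_L\varepsilon^pN.
\end{equation}
It remains to prove that $\|f\|_{JN}\le C$ for all signs, since then \eqref{lower} contradicts \eqref{S} for large $N$.

\emph{Step 3: estimates on one cube.} Let $J$ be a cube of side $r$. Let $m_k(J)$ be the number of $Q\in\cf_k$ that meet $J$,
and let $m_k^*(J)\le m_k(J)$ be the number for which $\frac12Q$ meets $J$. Estimating $E_q$ by the $L^q$ norm, we get
\begin{equation}\label{crude}
\Phi(f_k,J)\le d_k^{-1/p}(t_k/r)^{n\kappa}m_k^*(J)^{1/q}.
\end{equation}
We claim that
\begin{equation}\label{count}
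(t_k/r)^{n\kappa}m^{1/q}\le Cm^{1/p}\qquad\text{for }r\ge t_k/4\text{ and integers }0\le m\le m_k(J).
\end{equation}
This is clear if $q\ge p$ or $k=1$. Otherwise it suffices to bound $D_k:=(t_k/r)^{n\kappa}m_k(J)^{\frac1q-\frac1p}$.
The cubes of $\cf_k$ lie in distinct cells, so $m_k(J)\le(2+r/c_{k-1})^n$. This gives $D_k\le C$ for $r\le c_{k-1}$.
For $c_{k-1}\le r\le t_{k-1}$, it gives
$$D_k\le C(t_k/r)^{n\kappa}(r/c_{k-1})^{\frac nq-\frac np}.$$
The right side is monotone in $r$. It is at most $C$ at $r=c_{k-1}$ and equals $C\theta_{k-1}$ at $r=t_{k-1}$.
Finally, for $r>t_{k-1}$, the inequality $m_k(J)\le M_{k-1}^nm_{k-1}(J)$ gives $D_k\le\theta_{k-1}D_{k-1}\le D_{k-1}$.
Induction on $k$ proves \eqref{count}, with a constant independent of $k$. By \eqref{crude},
\begin{equation}\label{big}
\Phi(f_k,J)^p\le Cm_k^*(J)/d_k\qquad\text{for }r\ge t_k/4.
\end{equation}
If $r\le t_k/4$ and $J$ meets $\frac12Q$ with $Q\in\cf_k$, then $J\subset Q$. Taylor's formula then gives
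\begin{equation}\label{small}
\Phi(f_k,J)^p\le Cd_k^{-1}(r/t_k)^{n+(s+1-n\alpha)p}.
\end{equation}

\emph{Step 4: summation over a packing.} Fix a packing and $k$, and put $t_0:=\infty$. We divide the cubes $J$ of the packing into three types.

(a) Let $r<4c_k$. Since $\sum_{J\subset Q}(r/t_k)^n\le1$, \eqref{small} and \eqref{choice} show that these cubes satisfy
$\sum_J\Phi(f_k,J)^p\le CN^{-p}$.

(b) Let $r\ge t_{k-1}$. By \eqref{crude}, the inequality $m_k(J)\le M_{k-1}^nm_{k-1}(J)$, and \eqref{count},
$$\Phi(f_k,J)\le\theta_{k-1}d_{k-1}^{-1/p}(t_{k-1}/r)^{n\kappa}m_{k-1}(J)^{1/q}\le C\theta_{k-1}\big(m_{k-1}(J)/d_{k-1}\big)^{1/p}.$$
A cube of $\cf_{k-1}$ meets at most $3^n$ of these $J$. So again $\sum_J\Phi(f_k,J)^p\le CN^{-p}$.

(c) Let $4c_k\le r<t_{k-1}$. If $J$ meets $\frac12Q$ with $Q\in\cf_k$, then $J\cap Q$ contains a cube of side $u:=\min\{r,t_k/4\}\ge4c_k$.
It therefore contains at least $(u/2c_k)^n$ cells of $Q$. Consequently,
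$$\mu(J)\ge c\,m_k^*(J)\,d_k^{-1}\min\{1,r/t_k\}^n.$$
By \eqref{big} and \eqref{small}, $\Phi(f_k,J)^p\le C\mu(J)$.

Since $t_{k+1}\le c_k$, a given $J$ is of type (c) for at most two values of $k$. We now use $\Phi(f,J)\le\sum_k\Phi(f_k,J)$ and
Minkowski's inequality to obtain
$$\Big(\sum_J\Phi(f,J)^p\Big)^{1/p}\le N\cdot\frac CN+C\Big(\sum_J\mu(J)\Big)^{1/p}\le C.\qedhere$$
\end{proof}

Following Hyt\"onen \cite{Hy}, we call a kernel $K$ \emph{non-degenerate} if the function
$$\Delta_K(t):=t^n\inf_{y\in\rn}\ \sup_{|x-y|\ge t}|K(x,y)|$$
is bounded below by a positive constant on $(0,\infty)$. Examples include the kernels of the Hilbert, Riesz, and Beurling transforms, and
of the Cauchy integral on a Lipschitz graph.

\begin{theorem}\label{t-rigid}
Assume \eqref{hyp}, and let $S$ satisfy \eqref{S}.
\begin{itemize}
\item[\rm(i)] If $S$ is a $(0,\delta)$-operator with kernel $K$, then $\Delta_K(t)\to0$ as $t\to0$ and as $t\to\infty$.
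In particular, $K$ is not non-degenerate. If $K(x,y)=k(x-y)$, then $|x|^nk(x)\to0$ as $x\to0$ and as $|x|\to\infty$.
\item[\rm(ii)] If $Sf=k*f$ for a distribution $k$ that is homogeneous of degree $-n$, then $S$ is a multiple of the identity.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that $\Delta_K(t_m)>\varepsilon>0$, where $t_m\to0$ or $t_m\to\infty$. By Proposition \ref{p-cantor}, after passing to a subsequence,
there are cubes $Q_m$ of side $t_m/\sqrt n$ and center $y_m$ with $\beta_m(Q_m)\le1/m$. The kernels
$$K_m(x,y):=t_m^nK(y_m+t_mx,y_m+t_my)$$
satisfy \eqref{kernel} with $s=0$ uniformly, in both variables. So a further subsequence converges locally uniformly off the diagonal to a kernel $K_\infty$.

Let $Q$ be the cube of side $1/\sqrt n$ centered at $0$. For $\phi\in C_c^\infty(\frac12Q)$ and $x\notin Q$, put $u(x):=\int K_\infty(x,y)\phi(y)\,dy$.
Since $\beta_m(Q_m)\to0$, the function $u$ is orthogonal to $L^\infty_s(H)$ for every cube $H$ disjoint from $Q$.
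Thus $u$ is a polynomial on each component of $\rn\setminus Q$. It decays at infinity, so it vanishes.
As $\phi$ is arbitrary, $K_\infty(x,0)=0$ for $|x|\ge1$.
But there are points $x_m$ with $|x_m|\ge1$ and $|K_m(x_m,0)|>\varepsilon$, and they stay bounded by the size estimate.
This is a contradiction.

(ii) By translation and dilation invariance, $\beta_L(Q)$ does not depend on $Q$. Hence it is zero for every $L$.
So $k*\phi$ is locally a polynomial of degree at most $s$ off $Q$ whenever $\phi\in C_c^\infty(\frac12Q)$. Letting $\phi$ run through an approximate identity,
we find that $\partial^\gamma k=0$ off the origin for $|\gamma|=s+1$. By homogeneity, $k$ vanishes off the origin, and is then a multiple of the Dirac mass.
\end{proof}

\begin{theorem}\label{t-non}
Let $p,q\in[1,\infty)$, $s\in\zz_+$, and $\alpha$ be admissible, and let $\delta\in(0,1]$. The following are equivalent:
\begin{itemize}
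\item[\rm(i)] $\widetilde T$ is bounded on $JN_{(p,q,s)_\alpha}(\rn)$ for every $(s,\delta)$-operator $T$ with vanishing moments;
\item[\rm(ii)] $1<q\le p$ and $\alpha=\frac1p-\frac1q$.
\end{itemize}
If $p>1$, they are also equivalent to the boundedness of every such $T$ on $HK_{(p',q',s)_\alpha}(\rn)$.
\end{theorem}

\begin{proof}
Suppose first that $\kappa=0$ and $\alpha\le0$, so that $q\le p$. Any $q'$-polymer $g$ belongs to $L^{q'}_s(Q)$ for a large cube $Q$,
and $\|g\|_{q'}\le[g]_{q'}$ because $p'\le q'$. Thus $g$ is a congruent polymer with a single cube and no larger size.
It follows that $JN=JN^\con$ and $HK=HK^\con$. By Theorems \ref{t-con} and \ref{t-HK}, all the operators in question are bounded if and only if $q>1$.

In the remaining cases, either \eqref{hyp} holds or $n\alpha=s+1$. In the first case, \eqref{apriori} fails for $R_1$ by Theorem \ref{t-rigid}.
In the second, it fails for the operator of Proposition \ref{p-end}. By \eqref{transfer}, these operators are also unbounded on $HK$.
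\end{proof}

\begin{remark}
(i) For $p,q\in(1,\infty)$, the range \eqref{hyp} in Theorem \ref{t-rigid} is optimal. If $\kappa=0$ and $\alpha\le0$, the preceding proof gives
$\|f\|_{JN}=\sup_QE_q(f,Q)$, so $JN$ is $L^q(\rn)$ modulo $\cp_s$. If $\kappa\ge0$ and $n\alpha=s+1$, then \eqref{moll} and the Sobolev--Poincar\'e
inequality give $\|f\|_{JN}\sim\|\nabla^{s+1}f\|_p$. In both cases the Riesz transforms satisfy \eqref{S}.

(ii) Steps 1, 3, and 4 of the proof of Proposition \ref{p-cantor} also work with $s=-1$, where $\cp_{-1}:=\{0\}$. The space is then the Riesz--Morrey space
$RM_{p,q,\alpha}(\rn)$, and \eqref{hyp} reads $\frac1p-\frac1q<\alpha<0$. Take all signs positive, let the $\phi_Q$ be rescalings of a fixed
nonnegative bump, and put $H_Q:=Q+2\ell(Q)e_1$. The Hardy--Littlewood maximal function of $f$ is at least $ch_k$ on $H_Q$ for $Q\in\cf_k$,
so its norm is at least $cN^{1/p}$. This answers \cite[Question 4.9]{Sur} negatively on $\rn$ for $p<\infty$.
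\end{remark}

\subsection{A Sharp Kernel Condition on $JN_p(\rn)$}

Let $w:(0,\infty)\to(0,\infty)$ be a bounded $C^1$ function with $t|w'(t)|\le Cw(t)$. Then $w(t)\sim w(t')$ whenever $t\sim t'$.
A $(0,\delta)$-operator is \emph{of type $w$} if its kernel estimates hold with $C$ replaced by $Cw(|x-y|)$.
An example is the principal value convolution $R_w$ with the odd kernel
$$k_w(x):=w(|x|)\frac{x_1}{|x|^{n+1}}.$$
It is bounded on $L^2(\rn)$ by \cite[Chapter II]{St}, and it has vanishing moments.

\begin{theorem}\label{t-w}
Let $p\in(1,\infty)$ and $\delta\in(0,1]$, and let $w$ be as above. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\int_0^\infty w(t)^p\,\frac{dt}t<\infty$;
\item[\rm(ii)] $\widetilde T$ is bounded on $JN_p(\rn)$ for every $(0,\delta)$-operator $T$ of type $w$ with vanishing moments;
\item[\rm(iii)] $\|R_wf\|_{JN_p(\rn)}\le C\|f\|_{JN_p(\rn)}$ for all bounded, compactly supported $f$.
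\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). Throughout the proof, $s=0$ and $\Phi(f,J)=|J|^{1/p-1}E_1(f,J)$.

\emph{Proof that {\rm(i)} implies {\rm(ii)}.} Let $\|f\|_{JN_p(\rn)}\le1$. Fix $v\in(1,p)$, and put
$f_J:=\fint_Jf$ and $\omega(J):=(\fint_J|f-f_J|^v)^{1/v}$. By \cite[Proposition 5.1]{DHKY}, replacing the $L^1$ oscillation by the $L^v$ oscillation
gives an equivalent seminorm on $JN_p$ of any cube. Hence
\begin{equation}\label{JNv}
\sum_J|J|\,\omega(J)^p\ls1\qquad\text{for every packing}.
\end{equation}
In particular, $\widetilde Tf$ is defined. Let $J$ have side $r$, put $J_l:=2^{l+1}\sqrt nJ$, and let $b\in L^\infty_0(J)$ with $|b|\le1$.
The vanishing moments give $\int b\,\widetilde Tf=\int(f-f_J)Tb$. We estimate $Tb$ in three regions.

First, $\|Tb\|_{L^{v'}(J)}\ls|J|^{1/v'}$. Second, let $x\in J_0\setminus J$ have distance $d(x)$ from $J$. Then
$$|Tb(x)|\ls\int_{d(x)}^{2nr}w(t)\,\frac{dt}t\ls\sum_{i\ge0}w(2^{-i}r)\mathbf 1_{\{d(x)\le2^{1-i}nr\}},$$
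and so $\|Tb\|_{L^{v'}(J_0\setminus J)}\ls|J|^{1/v'}\sum_{i\ge0}2^{-i/v'}w(2^{-i}r)$.
Third, $|Tb|\ls2^{-i(n+\delta)}w(2^ir)$ on $J_i\setminus J_{i-1}$ for $i\ge1$.
Also $\|f-f_J\|_{L^v(J_0)}\ls|J|^{1/v}\omega(J_0)$ and $\fint_{J_i}|f-f_J|\ls\sum_{l=0}^i\omega(J_l)$. With $c:=\min\{\delta,1/v'\}$, we conclude that
\begin{equation}\label{local}
|J|^{-1}E_1(\widetilde Tf,J)\ls\omega(J)+\sum_{i\in\zz}2^{-c|i|}w(2^ir)\sum_{l=0}^{|i|}\omega(J_l).
\end{equation}

Fix a packing, $j\in\zz$, and $l\ge0$. Tile $\rn$ by cubes $R$ of side $2^{j+l+2}\sqrt n$. If $2^j\le\ell(J)<2^{j+1}$ and $x_J\in R$, then
$J_l\subset2R$ and $\omega(J_l)\ls\omega(2R)$. These $J$ have total measure at most $|2R|$, and the relevant cubes $2R$ split into $2^n$ packings.
By \eqref{JNv},
$$\sum_{2^j\le\ell(J)<2^{j+1}}|J|\,\omega(J_l)^p\ls1$$
uniformly in $j$ and $l$. Summing over $j$ and using (i), we get, uniformly in $i$ and $l$,
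$$\sum_J|J|\,w(2^i\ell(J))^p\,\omega(J_l)^p\ls\sum_{j\in\zz}w(2^j)^p<\infty.$$
Now \eqref{local} and Minkowski's inequality give $\|\widetilde Tf\|_{JN_p(\rn)}\ls1$.

\emph{Proof that {\rm(iii)} implies {\rm(i)}.} Let $\mathcal C_k$ be the family of the $2^k$ closed intervals of length $3^{-k}$ in the construction of the
middle-thirds Cantor set, and let $\nu$ be the Cantor measure. For signs $\epsilon_I$, put
$$F:=\sum_{k=0}^Nh_k\sum_{I\in\mathcal C_k}\epsilon_I\mathbf 1_I,\qquad h_k:=(3/2)^{k/p}.$$
Since $p>1$, we have $\|F\|_1\ls1$. We claim that, for every compact interval $I$,
\begin{equation}\label{cantor}
|I|^{1-p}E_1(F,I)^p\ls\nu(I).
\end{equation}
If the interior of $I$ misses the Cantor set, then $F$ is constant on it. Otherwise, let $m$ be the least integer such that $I$ contains a member of
$\mathcal C_m$. Then $|I|\ge3^{-m}$ and $\nu(I)\ge2^{-m}$, and the case $m=0$ is clear.
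If $m\ge1$, then $I$ meets at most two members of $\mathcal C_{m-1}$, and the rest of $I$ lies in one component of the complement of their generation.
On that component, $F$ is a constant of modulus at most $\sum_{k<m}h_k\ls h_m$. On each $I'\in\mathcal C_{m-1}$,
$$\int_{I'}|F|\le3^{1-m}\sum_{k<m}h_k+\sum_{k\ge m}h_k2^{k-m+1}3^{-k}\ls h_m3^{-m}.$$
Thus $E_1(F,I)\ls h_m3^{-m}$, and the left side of \eqref{cantor} is at most $Ch_m^p3^{-m}=C2^{-m}$. This proves the claim.

Write $x=(x_1,x')$. Let $\chi\in C_c^\infty(\rr^{n-1})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,2]^{n-1}$, and put $f(x):=F(x_1)\chi(x')$.
When $n=1$, the variable $x'$ is omitted. For a cube $J=I\times I'$ of side $r\le1$, we have
$$E_1(f,J)\ls r^{n-1}E_1(F,I)+r^n\|F\|_1,\qquad\text{and so}\qquad\Phi(f,J)^p\ls\nu(I)|I'|+|J|.$$
Only cubes meeting the support of $f$ matter, so these terms have a bounded sum over a packing.
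For $r>1$, we use $\Phi(f,J)\le\|f\|_{L^1(J)}$. Hence $\|f\|_{JN_p(\rn)}\ls1$, uniformly in $N$ and the signs.

For $I=[a,b]\in\mathcal C_k$ with $k\le N$, let $G_I$ be its closed middle third. The cubes $J=G_I\times I'$, where $I'$ runs over the triadic subcubes of
$[0,1]^{n-1}$ of side $3^{-k-1}$, form a packing as $I$ and $k$ vary. Put $u_I:=R_w(\mathbf 1_I\otimes\chi)$. Since $k_w$ is odd in $x_1$, for $x\in J$ we have
$$u_I(x)=\int\chi(y')\int_{b-x_1}^{x_1-a}k_w(t,x'-y')\,dt\,dy'.$$
As $k_w(t,\cdot)>0$ for $t>0$, restricting to $|x'-y'|\le3^{-k}$ gives
$$\partial_1u_I(x)=\int\chi(y')\big[k_w(x_1-a,x'-y')+k_w(b-x_1,x'-y')\big]\,dy'\gtrsim3^kw(3^{-k}).$$
Let $\psi_J$ equal $1$ on the right half of $J$ and $-1$ on the left half, with respect to $x_1$. Then $\int_J\psi_Ju_I\gtrsim w(3^{-k})|J|$.
By \eqref{signs},
$$\mathbb E\,\Phi(R_wf,J)^p\gtrsim|J|\,h_k^p\,w(3^{-k})^p.$$
The cubes $J$ of generation $k$ have total measure $\frac13(2/3)^k=\frac13h_k^{-p}$. So (iii) implies $\sum_{k=0}^Nw(3^{-k})^p\le C$, with $C$ independent of $N$.
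By dilation, (iii) holds with the same constant for $w(3^m\cdot)$, $m\in\zz$, and the other constants above are also unchanged.
Therefore $\sum_{k\in\zz}w(3^k)^p<\infty$, which is (i).
\end{proof}

\begin{remark}
For $a\geq0$, the convolution with $x_1|x|^{-n-1}(1+\log^2|x|)^{-a/2}$ is thus bounded on $JN_p(\rn)$ if and only if $a>1/p$,
although it is bounded on $L^p(\rn)$ and on $JN^\con_{(p,2,0)_0}(\rn)$ for every $a\ge0$.
\end{remark}

\end{document}
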